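# Optimal finite test suites for alternating interface automata

Claude

*Autonomous unpublished manuscript*

## Abstract

Janssen proved that every implementation violating an alternating interface automaton (AIA) fails some sound test case. We strengthen this to a finite statement with sharp bounds. Let the AIA have $n$ states and the implementation at most $m$ states.

Tests of depth $m(2^n-1)$ suffice. This depth is exactly optimal, and it remains optimal up to a constant factor with only two outputs. Over a fixed alphabet, the worst-case number of tests needed for deterministic implementations is $2^{\Theta(m\min(2^n,\log m))}$. For nondeterministic implementations it is $2^{m\mu^{1-o(1)}}$, where $\mu=\min(m,2^n)$. It is $2^{\Theta(m^2)}$ when $2^n\ge m^{1+\varepsilon}$, but $2^{o(m^2)}$ when $2^n=O(m)$. The bounds on the number of tests also hold for deterministic specifications, with their number of states in place of $2^n$.

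## 1. Previous work and new results

A suite of sound tests is *$m$-complete* if every non-conforming implementation with at most $m$ states fails one of its tests. Precise definitions are in Section 2. Logarithms are to base 2.

### Previous work

Janssen [1] constructs a sound and exhaustive tester for each AIA, and shows that every faulty implementation fails some finite test case. He gives no finite complete suite and no bound on the depth or number of tests. The states of his tester are elements of the free distributive lattice on $n$ generators, whose size is doubly exponential in $n$.

Finite complete suites go back to Vasilevskii and Chow [2], who treat equivalence of deterministic machines. For inclusion-type relations, they are known for reduction of state machines [3], for ioco [4], and for CSP refinement [5]. These models differ in detail. For a determinized specification with $N$ states and a fixed alphabet, the best general bounds I know in them are as follows.

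- Depth of order $mN$ suffices. For CSP, the product bound is proved optimal in [5].
- In the worst case, $2^{O(mN)}$ tests suffice; see [3, 6].
- The lower bounds on the number of tests are singly exponential in $m$. They include combination-lock bounds [2] and the $\Omega(1.61^m)$ bound of Bonifacio and Moura for ioco [7].

Applied to Janssen's determinization, the upper bounds give doubly exponential depth and triply exponentially many tests. The recent W-method for nondeterministic automata [8] concerns equivalence, with fault domains defined by state covers.

On long shortest counterexamples, Ryzhikov [9] constructs $n$-state NFAs whose shortest word with no run has length $2^n-1$ over $n$ letters, and at least $2^{(n-2)/3}$ over two letters. With alternation, the standard encoding of a DFA in an antichain of the Boolean cube gives order $2^n/\sqrt n$.

### New results

**Theorem 1 (depth).** Let $n,m\ge1$. Every $n$-state AIA has a finite $m$-complete suite of depth at most $m(2^n-1)$.

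Conversely, there are absolute constants $C,c>0$ with the following property. Even if only deterministic implementations must be detected, some AIA with at most $n$ states requires depth at least

- (a) $m(2^n-1)$, if there are at least $n+1$ outputs;
- (b) $(1-\delta)m(2^n-1)$, if $0<\delta\le\frac12$ and there are at least $C\log^2(1/\delta)$ outputs;
- (c) $c\,m2^n$, if there are at least two outputs.

For the next two theorems, fix an alphabet with at least two inputs and at least one output, and let $n\ge1$, $m\ge3$. Let $\mathrm{Tests}(n,m)$ be the maximum, over AIAs with at most $n$ states, of the least number of tests in an $m$-complete suite. Define $\mathrm{Tests}_{\det}(n,m)$ in the same way, requiring only that deterministic implementations be detected.

**Theorem 2 (deterministic implementations).**
$$\log \mathrm{Tests}_{\det}(n,m)=\Theta\big(m\cdot\min(2^n,\log m)\big).$$

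**Theorem 3 (nondeterministic implementations).** Let $\mu=\min(m,2^n)$, and fix $0<\varepsilon<1$ and $\kappa>0$.

- (a) For all $n,m$, we have $m\mu\,2^{-O(\sqrt{\log\mu})}\le\log\mathrm{Tests}(n,m)\le O(m\mu)$.
- (b) If $2^n\le m^{1-\varepsilon}$, then $\log\mathrm{Tests}(n,m)=\Omega_\varepsilon\big(m2^n/n^{O(1/\varepsilon)}\big)$.
- (c) If $2^n\ge m^{1+\varepsilon}$, then $\log\mathrm{Tests}(n,m)=\Theta_\varepsilon(m^2)$.
- (d) If $2^n\le\kappa m$, then $\log\mathrm{Tests}(n,m)=o(m^2)$ as $m\to\infty$.

By (d), the loss in the lower bound of (a) cannot be replaced by a constant factor. I do not determine the exact loss when $2^n\le m^{1+o(1)}$.

The upper bounds other than 3(d) are short. They combine the classical backward evaluation of alternating automata [10] with product and counting arguments. The main contributions are the fixed-alphabet depth bounds, the superexponential lower bounds on the number of tests, and 3(d). The proof of Theorem 3 uses ideas of Behrend [11], Ruzsa and Szemerédi [12], and Alon, Moitra and Sudakov [13].

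## 2. Definitions and basic facts

We use the model of [1]. Let $I$ and $O$ be disjoint finite sets of inputs and outputs, and let $L=I\cup O$. The symbol $\bar a$ denotes refusal of the input $a$. Put $\Gamma=L\cup\bar I$ and $W=L^*\cup L^*\bar I$.

**Implementations.** An implementation $i$ is an $L$-labelled transition system with a nonempty set of initial states. The set $F(i)\subseteq W$ consists of its traces, together with the words $w\bar a$ such that $w$ can lead to a state with no $a$-transition.

It is *deterministic* if it has one initial state and at most one transition for each state and label. It is *input-enabled* if every state has a transition for every input. A *sink* is a state with a loop for each input and no other transitions.

**Specifications.** An AIA $s$ has a finite state set $Q$, an initial configuration $e^0$, and a configuration $T(q,\ell)$ for each $q\in Q$ and $\ell\in L$. Configurations are monotone Boolean functions on subsets of $Q$, including the constants $\top$ and $\bot$. One requires $T(q,a)\ne\bot$ for $a\in I$.

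Reading $\ell$ substitutes $T(q,\ell)$ for each variable $q$. A word $w\in L^*$ is in $F(s)$ if the configuration after $w$ is not $\bot$. The word $w\bar a$ is in $F(s)$ if the configuration after $wa$ is $\top$. Words in $W\setminus F(s)$ are called *bad*. An implementation *conforms* to $s$ if $F(i)\subseteq F(s)$.

**Tests.** A test is a finite tree with leaves labelled pass or fail. Each internal node has one edge for every output. It may also *offer* one input $a$, in which case it has edges $a$ and $\bar a$ as well. The acyclic test cases of [1] unfold into such trees.

At a node, the implementation may perform an enabled output, accept the offered input, or refuse that input if it has no transition for it. It *fails* the test if some execution reaches a fail leaf. A test is *sound* if no conforming implementation fails it. A *suite* is a set of sound tests, fixed in advance. Its *depth* is the greatest height of its trees.

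**Backward evaluation.** Define the monotone maps
$$\tau_\ell(X)=\{q:T(q,\ell)(X)=1\}.$$
Then $\tau_a(Q)=Q$ for $a\in I$. For words in $W$, put
$$X(\epsilon)=Q,\qquad X(\bar a)=\tau_a(\emptyset),\qquad X(\ell w)=\tau_\ell(X(w)).$$
The configuration after $\ell_1\cdots\ell_k$ is $e^0\circ\tau_{\ell_1}\circ\cdots\circ\tau_{\ell_k}$. A monotone function differs from $\bot$ iff it is true at $Q$, and equals $\top$ iff it is true at $\emptyset$. Therefore
$$w\in F(s)\iff e^0(X(w))=1.\tag{1}$$

For a bad word $w$, let $t_w$ be the test that follows $w$, gives fail on completing it, and gives pass on any deviation. It has height $|w|$ and is failed exactly when $w\in F(i)$. In particular, it is sound.

**Lemma 4.** If an input-enabled implementation $i$ fails a sound test, then some path from the root of that test is labelled by a bad trace of $i$.

*Proof.* A failing execution contains no refusal, so its label $w$ is a trace of $i$. Suppose $w\in F(s)$. Let $i'$ be a path labelled $w$, with all missing inputs leading to a sink.

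Every word of $F(i')$ has the form $uv$, where $u$ is a prefix of $w$ and $v\in I^*$. We have $X(uv)=X(u)\supseteq X(w)$, so $i'$ conforms by (1). But $i'$ fails the test, a contradiction. ∎

We construct specifications using the next lemma. Subsets of $\{0,1\}^n$ carry the coordinatewise order.

**Lemma 5.** Let $0\in P\subseteq\{0,1\}^n$, and let $U$ be upward closed in $P$. Let $f_\ell:P\to P$ be monotone for each $\ell\in L$, with $f_a(0)=0$ for $a\in I$. There is an $n$-state AIA for which $\ell_1\cdots\ell_k\in L^*$ is bad iff
$$f_{\ell_1}(\cdots f_{\ell_k}(0)\cdots)\in U.$$

*Proof.* Extend each map to the cube by $f_\ell(y)=\bigvee\{f_\ell(p):p\in P,\ p\le y\}$, and replace $U$ by its upward closure. This changes nothing on $P$.

Identify vectors with subsets of $Q$. Let $T(q,\ell)(X)=1$ iff $q\notin f_\ell(Q\setminus X)$, and let $e^0(X)=1$ iff $Q\setminus X\notin U$. These functions are monotone, and $T(q,a)(Q)=1$ for inputs $a$. Now apply (1). ∎

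## 3. Upper bounds

Define an NFA $\mathcal B$ over $\Gamma$ whose states are the subsets of $Q$. A state $X$ is initial if $e^0(X)=0$, and $Q$ is the only final state. The transitions are
$$\tau_\ell(X)\xrightarrow{\ell}X,\qquad \tau_a(\emptyset)\xrightarrow{\bar a}Q,$$
except that all transitions leaving $Q$ are deleted. With $N=2^n-1$, it has two properties.

- **(B1)** It accepts only bad words, and it accepts a prefix of every bad word.
- **(B2)** It has $N$ non-final states and at most $N+1$ transitions with any given label.

Property (B2) is immediate. For (B1), a refusal can only be the last letter of a run, and in an accepting run the state preceding a suffix $v$ is $X(v)$. So accepted words are bad by (1). Conversely, for a bad word, follow the sets $X(v)$ of its successive suffixes until the first occurrence of $Q$.

A *pattern* is a set of $\Gamma$-labelled edges on $\{1,\dots,m\}$. It is *faulty* if some word accepted by $\mathcal B$ labels a path from vertex 1. For each inclusion-minimal faulty pattern $G$, choose a shortest such word $w_G$. Our suite consists of the tests $t_{w_G}$.

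**Completeness.** Let $i$ be non-conforming, with at most $m$ states. Add an $\bar a$-loop at every state with no $a$-transition. A word of $W$ then labels a path from an initial state iff it lies in $F(i)$. By (B1), after a suitable initial state is numbered 1, this graph is a faulty pattern. It contains a minimal faulty pattern $G$, and $i$ fails $t_{w_G}$.

**Depth.** The run of $w_G$ in $G\times\mathcal B$ repeats no state, and only its last state has a final second component. Hence $|w_G|\le mN$.

**Number of tests.** There are at most $(|\Gamma|+1)^{mN}$ words of length at most $mN$, and at most $2^{|\Gamma|m^2}$ patterns. For deterministic implementations, we need only patterns with at most one outgoing edge for each vertex and label. There are at most $(m+1)^{|\Gamma|m}$ of these. This proves the upper bounds in Theorems 1, 2, 3(a) and 3(c).

### Proof of Theorem 3(d)

We show that if $N\le\kappa m$, then every minimal faulty pattern $G$ has $o(m^2)$ edges, uniformly in $G$ and $s$. This suffices, because only $2^{o(m^2)}$ patterns have so few edges.

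Fix an accepting product run for $w_G$. By minimality, it uses every edge of $G$. Fix a label $\ell\in\Gamma$, and view the $\ell$-edges as a bipartite graph $G_\ell$ with $m$ vertices on each side.

For each transition $X\xrightarrow{\ell}X'$ of $\mathcal B$, list in time order the edges $(u_1,v_1),\dots,(u_r,v_r)$ that the run uses together with it. There are at most $N+1$ lists, and they cover $G_\ell$. Within a list, the $u_j$ are distinct and the $v_j$ are distinct, since no product state repeats. Moreover,
$$(u_j,v_{j'})\notin G_\ell\quad\text{for }j<j'.\tag{2}$$
Otherwise a step from $(u_j,X)$ to $(v_{j'},X')$ would shorten the run.

We use the bipartite form of Szemerédi's regularity lemma [14]. A pair $(Y,Z)$ of vertex sets is *$\eta$-regular* if its edge density differs by at most $\eta$ from that of every subpair $(Y',Z')$ with $|Y'|\ge\eta|Y|$ and $|Z'|\ge\eta|Z|$. The lemma says that for every $\eta>0$ there is $k=k(\eta)$ such that each side can be partitioned into at most $k$ parts, with $\sum|Y||Z|\le\eta m^2$ over the irregular pairs.

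Take such a partition. In each list, mark the first $\lceil\eta|Y|\rceil$ edges starting in each left part $Y$, and the last $\lceil\eta|Z|\rceil$ edges ending in each right part $Z$. If there are fewer, mark all of them. At most $2(N+1)(\eta m+k)$ edges are marked.

Consider an edge from $Y$ to $Z$ that is never marked, and a list containing it. That list has at least $\eta|Y|$ earlier starting points in $Y$ and at least $\eta|Z|$ later endpoints in $Z$. By (2), no edge joins these two sets. So $(Y,Z)$ is irregular or has density at most $\eta$. Such pairs contain at most $2\eta m^2$ edges in total. Hence
$$|G_\ell|\le2\eta m^2+2(\kappa m+1)(\eta m+k).$$
Since $\eta$ is arbitrary, $|G_\ell|=o(m^2)$. ∎

## 4. Lower bounds on depth

A *monotone machine* of dimension $k$ consists of a set $P\subseteq\{0,1\}^k$, a start state, a monotone map $P\to P$ for each letter, and an accepting set that is upward closed in $P$. It reads words from left to right, as a DFA does.

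A *counter* is a monotone machine that starts at $0$ and accepts some word. Its *delay* is the length of its shortest accepted word. The delay is at most $2^k-1$.

**Lemma 6.** For every $n\ge1$ and $0<\delta\le\frac12$, there are counters of dimension $n$ with

- (a) $n$ letters and delay $2^n-1$;
- (b) $O(\log^2(1/\delta))$ letters and delay at least $(1-\delta)(2^n-1)$.

*Proof.* Give a vector $y$ the value $\sum_jy_j2^{j-1}$.

(a) This is the binary counter of [9]. If the first $j-1$ bits are all 1, letter $j$ overwrites the first $j$ bits by $0^{j-1}1$. Otherwise it returns $0$. These maps are monotone. No letter increases the value by more than one, and below $1^n$ some letter increases it by exactly one. Accept only $1^n$.

(b) We reduce the alphabet recursively, using almost all the states of each added block of bits.

*Selectors.* For $k\ge100$, let $S_k$ be the set of $k$-bit vectors of weight at most $k-3$. List them by weight, and within each weight by value. For $j\ge1$, the successor of $0^p1^j0z$ is $1^{j-1}0^{p+1}1z$. For $0\le j<k-3$, the successor of $0^{k-j}1^j$ is $1^{j+1}0^{k-j-1}$.

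Define the following letters. Each returns $0$ when its condition fails.

- For $p\ge0$, $j\ge1$ and $p+j<k$: if bits $p+1,\dots,p+j$ are all 1, overwrite the first $p+j+1$ bits by $1^{j-1}0^{p+1}1$.
- For $0\le j<k-3$: if the last $j$ bits are all 1, return $1^{j+1}0^{k-j-1}$.

These are fewer than $k^2$ monotone maps on $S_k$. When its condition holds, a letter of the first kind either gives the successor or lowers the weight. A letter of the second kind gives the successor if the weight is $j$, and does not advance in the list if the weight is larger.

Thus no letter advances by more than one place, and every vector in the list is reachable from $0$. Call the $\binom k3$ vectors of weight $k-3$ *exits*. They are maximal in $S_k$ in the coordinatewise order, and reaching any of them takes at least $2^k-k^3$ steps.

*Reducing the alphabet.* Take a counter on $P$ with delay $D$ and letters $f_1,\dots,f_r$, where $r\le\binom k3$. Choose distinct exits $z_1,\dots,z_r$ of $S_k$. On $S_k\times P$, let the selector letters act on the first component, and add one letter:
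$$\mathsf{fire}(z,y)=\begin{cases}(0,f_j(y))&\text{if }z=z_j,\\(0,0)&\text{if }z\notin\{z_1,\dots,z_r\}.\end{cases}$$
This map is monotone because exits are maximal. Accept when the second component is accepting. Some word is accepted, since every exit is reachable.

A shortest accepted word never returns to $(0,0)$, so it fires only at chosen exits. It fires at least $D$ times. The new counter therefore has $k$ more dimensions, at most $k^2$ letters, and delay at least $D(2^k-k^3)$.

*Iteration.* Choose $k_0\ge100$ with $k_0=O(\log(1/\delta))$ and $\sum_{k\ge k_0}k^32^{-k}\le\delta$. If $n<k_0$, use (a).

Otherwise, start with the remainder $\rho=n$. While $\rho\ge3k_0$, split off a part $\rho-\lfloor\rho/3\rfloor$. Take the final remainder as the last part. This gives
$$n=k_1+\dots+k_t,\qquad k_1>\dots>k_t,\qquad k_0\le k_t<3k_0,\qquad k_j\le4k_{j+1}.$$
Begin with $S_{k_1}$, accepting at its exits, and apply the reduction with $k_2,\dots,k_t$ in turn. This is possible because $k_j^2\le16k_{j+1}^2\le\binom{k_{j+1}}3$. The result has fewer than $9k_0^2$ letters and delay at least
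$$\prod_j(2^{k_j}-k_j^3)\ge(1-\delta)2^n.\qquad∎$$

### Proof of the lower bounds in Theorem 1

In these constructions, inputs and unused outputs act as the identity in Lemma 5. Every implementation state has a loop for each input. We may therefore ignore inputs in traces.

**(a), (b).** Take a counter of delay $D$ from Lemma 6. Use its letters as outputs, add an output $\iota$ acting as the identity, and apply Lemma 5.

The implementation has states $1,\dots,m$ and starts at 1. For $j<m$, the output $\iota$ leads from $j$ to $j+1$. Every counter letter leads from $m$ to 1. A trace is bad iff the counter accepts its counter letters read backwards. So bad traces exist, and all have length at least $mD$. Apply Lemma 4.

**(c).** By Lemma 6(b), there is an absolute constant $r$ such that, for $n>r$, some counter of dimension $n-r$ has letters $f_2,\dots,f_r$ and delay $D\ge2^{n-r-2}$. Let $f_1$ be the identity. Add a component ranging over $0$ and the unit vectors $e_1,\dots,e_r$. Define two monotone letters:

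- $\alpha$ leaves the counter state unchanged, sends $e_j$ to $e_{j+1}$ for $j<r$, and sends $e_r$ and $0$ to $0$.
- $\beta$ sends $(e_j,y)$ to $(e_1,f_j(y))$, and $(0,y)$ to $(e_1,0)$.

Start at $(0,0)$ and accept when $y$ is accepting. Only a $\beta$ immediately following an $\alpha$ can change $y$, and it either resets $y$ or performs one counter step. So every accepted word contains at least $D$ factors $\alpha\beta$. If the original counter accepts $f_{j_1}\cdots f_{j_D}$, then the new one accepts
$$\beta^m\alpha^{j_1-1}\beta^m\cdots\alpha^{j_D-1}\beta^m.$$

Apply Lemma 5 with outputs $\alpha,\beta$. Let the implementation be a $\beta$-cycle of length $m$ with an $\alpha$-loop at its initial state. The reverse of the displayed word is a bad trace. Every bad trace contains at least $D$ factors $\beta\alpha$, each marking the end of a separate traversal of the cycle. By Lemma 4, depth at least $mD$ is required.

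For $n\le r$, construction (a) in dimension 1 uses two outputs and requires depth $m\ge2^{-r}m2^n$. ∎

## 5. From disjoint languages to many tests

Fix two inputs $0,1$ and an output $x$. Since a node offers at most one input, we have the following fact.

> (∗) Of any two input-only paths from the root of a test, one is a prefix of the other.

This gives the classical combination-lock bound
$$\mathrm{Tests}(n,m)\ge\mathrm{Tests}_{\det}(n,m)\ge2^{m-2}.\tag{3}$$
Indeed, take the one-state specification that loops on inputs and forbids all outputs. For each $u\in\{0,1\}^{m-2}$, take a path labelled $ux$ ending in a sink, and send missing inputs to that sink. By Lemma 4 and (∗), a sound test detects at most one of these implementations.

**Lemma 7.** For each finite alphabet $\Sigma$ there is an integer $c\ge1$ with the following property. Let $K\subseteq\Sigma^*$ be accepted by a monotone machine of dimension $k$. Let $\mathcal A_\theta$, for $\theta\in\mathcal I$, be NFAs with at most $M$ states such that the sets $L(\mathcal A_\theta)\cap K$ are nonempty and pairwise disjoint. If $n\ge k+c$ and $m\ge cM$, then
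$$\mathrm{Tests}(n,m)\ge|\mathcal I|.$$
If the reversal of every $\mathcal A_\theta$ is deterministic, the same bound holds for $\mathrm{Tests}_{\det}$.

*Proof.* Encode the letters of $\Sigma$ and a new end marker $\dashv$ by distinct binary words of a common length $\lambda$. For $w\in\Sigma^*$, let $\langle w\rangle$ be the encoding of the reverse of $w$ followed by $\dashv$. If $w\ne w'$, then $\langle w\rangle$ is not a prefix of $\langle w'\rangle$.

*The specification.* We apply Lemma 5. The set $P$ consists of $0$ and all pairs $(e_p,y)$. Here $y$ is a state of the machine for $K$, the word $p$ ranges over binary words of length less than $\lambda$, and the $e_p$ are distinct unit vectors. The maps are as follows.

- The map for $x$ is constant with value $(e_\epsilon,y_0)$, where $y_0$ is the start state.
- Each of the two inputs fixes the zero vector, and otherwise prepends itself to $p$. When $p$ reaches length $\lambda$, it is reset to $\epsilon$, and the letter of $\Sigma$ it encodes, if any, is applied to $y$.
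- All other labels map everything to $0$.

Let $U$ consist of the pairs $(e_\epsilon,y)$ with $y$ accepting. The maps are monotone because pairs with different $p$ are incomparable. We obtain an AIA with $k+O(1)$ states. No word in $I^*$ is bad, and for $v\in I^*$ the word $\langle w\rangle xv$ is bad iff $w\in K$.

*The implementations.* Reverse $\mathcal A_\theta$. Add a $\dashv$-transition from each accepting state of the reversal to one new state. Implement the binary encoding by attaching to each state a binary tree that reads the first $\lambda-1$ bits of a code; the last bit leads to the targets of the encoded letter. Give the new state an $x$-transition to a sink, and send all missing inputs to the sink.

The resulting implementation $i_\theta$ is input-enabled and has $O(M)$ states. It is deterministic if the reversal is. Its bad traces are exactly the words $\langle w\rangle xv$ with $w\in L(\mathcal A_\theta)\cap K$ and $v\in I^*$. So no $i_\theta$ conforms. By Lemma 4, (∗) and disjointness, each sound test is failed by at most one $i_\theta$. ∎

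## 6. The lower bound in Theorem 2

Put $\nu=\min(2^n,\log m)$. By (3), we may assume that $\nu$ is sufficiently large.

Lemma 6(b) with $\delta=\frac12$ gives counters of every dimension over a fixed alphabet $\Sigma_0$. Let
$$\Sigma=(\{0,1\}\times\Sigma_0)\cup\{\mathsf{jump}\},$$
and let $c$ be its constant from Lemma 7. Take the counter of dimension
$$k=\min(n-c-1,\ \lfloor\log\log m\rfloor-1),$$
with accepting set $U$ and delay $b$. Then $b=\Theta(\nu)$ and $b\le\frac12\log m$.

**The language $K$.** Add a bit $z$ to the counter state $y$. Start at $(1,0)$ and accept when $z=1$. A letter $(\beta,\sigma)$ applies $\sigma$ to $y$. The letter $\mathsf{jump}$ sends $(z,y)$ to $(z\wedge[y\in U],0)$. This is a monotone machine of dimension $k+1$.

A word $w_1\,\mathsf{jump}\cdots w_t\,\mathsf{jump}$ with jump-free *blocks* $w_j$ lies in $K$ iff the counter accepts the second components of every block. Each block must therefore have length at least $b$. Conversely, any $b$ bits occur as the first components of some permitted block of length $b$.

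**The automata.** Let $R=\lfloor m/(3cb2^b)\rfloor$. Since $b2^b=o(m)$, we have $R=\Theta(m/(b2^b))$. For each $1\le h\le R$ and each $g=g_0\cdots g_{b-1}\in\{0,1\}^b$, create a track with states $(h,g,p)$, $0\le p<2b$, and transitions
$$(h,g,p)\xrightarrow{(g_{p\bmod b},\,\sigma)}(h,g,p+1)\qquad(\sigma\in\Sigma_0,\ p<2b-1).$$
A *task* is a triple $[h,j,g]$ with $1\le j\le b$. Its *entry* is $(h,g,b-j)$, and its *end* is $(h,g,2b-j)$.

A *schedule* $\theta$ lists all tasks in lexicographic order of $(h,j)$, with an arbitrary order of the words $g$ for each pair $(h,j)$. There are $((2^b)!)^{Rb}$ schedules.

The automaton $\mathcal A_\theta$ starts at the entry of the first task. A $\mathsf{jump}$ leads from the end of each task to the entry of the next. From the end of the last task, it leads to a new state, which is the only accepting state. Both $\mathcal A_\theta$ and its reversal are deterministic, and there are $2Rb2^b+1\le m/c$ states. Following the schedule with permitted blocks of length $b$ shows that $L(\mathcal A_\theta)\cap K\neq\emptyset$.

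**Disjointness.** Suppose that $w\in K$ is accepted under two different schedules, and let $\rho$ be the first position at which they differ.

Assume both runs start a block at the task $[h,j,g]$ in position $\rho'<\rho$. The block has length $b+e$ for some $e\ge0$. It therefore finishes at the end of the task $[h,j-e,g]$, with $e<j$. That task has position at most $\rho'$, and this position is the same in both schedules. So both runs start the next block at a common position, which is at most $\rho'+1$.

Both runs start at position 1 and eventually accept. Hence at some moment they both start a block at position $\rho$. Their tasks there are $[h,j,g]$ and $[h,j,g']$ with $g\ne g'$. The first $b$ bits of the block must spell a cyclic shift of $g$ and the same cyclic shift of $g'$. This is impossible.

Lemma 7 and the inequality $t!\ge t^{t/2}$ now give
$$\log\mathrm{Tests}_{\det}(n,m)\ge Rb\log((2^b)!)\ge\tfrac12Rb^22^b=\Omega(m\nu).\qquad∎$$

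## 7. The lower bounds in Theorem 3

A nondeterministic implementation can store one bit on each edge of a dense graph. We construct a specification under which every bad trace must list all these bits.

**Lemma 8.** There is an absolute constant $\gamma\ge2$ with the following property. Let $H\ge2$ be a power of two, and let $d\ge1$ and $\Delta\ge0$ be integers. Let $Z\subseteq\{1-H,\dots,H-1\}^d$ be a nonempty set of vectors whose squared Euclidean norms differ pairwise by at most $\Delta$. Put
$$V=\{0,\dots,H-1\}^d,\qquad E=\{(u,v)\in V^2:v-u\in Z\}.$$
If
$$m\ge\gamma|V|\qquad\text{and}\qquad 2^n/n\ge|Z|(dH)^\gamma(2d+1)^{2\Delta},\tag{4}$$
then $\log\mathrm{Tests}(n,m)\ge m|E|/(\gamma|V|)$.

*Proof.*

**Step 1: covering $E$ by induced matchings.** An integer vector $y$ with $\|y\|^2\le\Delta$ has $\|y\|_1\le\Delta$. There are at most $(2d+1)^\Delta$ such vectors. Choose a prime $p$ with
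$$H(2d+1)^\Delta<p\le2H(2d+1)^\Delta.$$
For a uniformly random $\lambda\in\mathbb Z_p^d$, each nonzero $y\in\{1-H,\dots,H-1\}^d$ satisfies $\lambda\cdot y\equiv0$ with probability $1/p$. By the union bound, we can fix $\lambda$ so that this happens for no such $y$ with $\|y\|^2\le\Delta$.

For each $a\in Z$, partition $\{u\in V:u+a\in V\}$ by the values of $a\cdot u$ and $\lambda\cdot u\bmod p$. List all the resulting cells as $A_1,\dots,A_t$, with associated vectors $a_1,\dots,a_t$. Put $B_j=A_j+a_j$. Then $t\le2dH^2p|Z|$, and every edge of $E$ lies in some $A_j\times B_j$. Moreover,
$$(u,v)\in E\cap(A_j\times B_j)\ \Longrightarrow\ v=u+a_j.\tag{5}$$
To prove (5), write $v=u'+a_j$ with $u'\in A_j$, and put $y=u'-u$. Since $a_j\cdot y=0$, we have $\|v-u\|^2=\|a_j\|^2+\|y\|^2$. Thus $\|y\|^2\le\Delta$. Also $\lambda\cdot y\equiv0$, so $y=0$.

**Step 2: the automata.** Identify $V$ with $\{0,1\}^b$, where $b=d\log H$, by writing coordinates in binary. Use the alphabet
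$$\Sigma=\{0,1,\mathsf{next},\mathsf{go}_0,\mathsf{go}_1,\mathsf{back},\#\},$$
with constant $c$ from Lemma 7. Let $R=\lfloor m/(c|V|)\rfloor$.

For each function $\theta:\{1,\dots,R\}\times E\to\{0,1\}$, the NFA $\mathcal A_\theta$ has states $(h,u)$ with $1\le h\le R$ and $u\in V$. It starts at $(1,0^b)$ and accepts at $(R,0^b)$. Its transitions are:

- $(h,\beta z)\xrightarrow{\beta}(h,z\beta)$, for $\beta\in\{0,1\}$ and $z\in\{0,1\}^{b-1}$;
- $(h,u)\xrightarrow{\mathsf{next}}(h,u^+)$, where $u^+$ is the binary successor of $u$ modulo $2^b$;
- $(h,u)\xrightarrow{\mathsf{go}_{\theta(h,u,v)}}(h,v)$ and $(h,v)\xrightarrow{\mathsf{back}}(h,u)$, for $(u,v)\in E$;
- $(h,0^b)\xrightarrow{\#}(h+1,0^b)$, for $h<R$.

The only $b$-bit word readable from $(h,u)$ is $u$ itself, and reading it returns to $(h,u)$.

**Step 3: the language.** A *$j$-visit to $u$* is the word $u\,\mathsf{next}$ if $u\notin A_j$. If $u\in A_j$, it is any word
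$$u\ \mathsf{go}_\beta\ v\ \mathsf{back}\ u'\ \mathsf{next}\qquad(\beta\in\{0,1\},\ v\in B_j,\ u'\in A_j).$$
A *$j$-round* is a sequence of $j$-visits in which the last visit, and no other, is to $1^b$. Let $K_0$ consist of the concatenations of a 1-round, a 2-round, and so on up to a $t$-round. Put $K=K_0(\#K_0)^*$.

A DFA for $K$ stores $j$, its position within a visit, and a bounded number of flags. To test membership in $A_j$ or $B_j$, it also stores the coordinate being read and the two partial inner products, and it checks coordinate ranges as it goes. So it needs at most
$$tp(dH)^{O(1)}\le|Z|(dH)^{O(1)}(2d+1)^{2\Delta}$$
states.

For $\gamma$ large enough, (4) makes this number at most $2^k/(k+1)$, where $k=n-c\ge1$. We can then encode the states by distinct vectors in a middle layer of $\{0,1\}^k$. Every map on an antichain is monotone, so $K$ is accepted by a monotone machine of dimension $k$.

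**Step 4: disjointness.** Suppose $\mathcal A_\theta$ begins a $j$-visit in state $(h,u)$. It must be a visit to $u$. If $u\in A_j$, then (5) forces $v=u+a_j$, and a second application of (5) forces $u'=u$. The bit $\beta$ must be $\theta(h,u,v)$. Thus exactly one $j$-visit can be read from $(h,u)$, and it ends in $(h,u^+)$.

A round starting at $(h,0^b)$ therefore visits all of $V$ in order and returns to $(h,0^b)$. It follows that $L(\mathcal A_\theta)\cap K$ consists of exactly one word. Every value $\theta(h,u,v)$ appears in this word at a position independent of $\theta$. Different functions $\theta$ therefore give different words.

Lemma 7 gives $\log\mathrm{Tests}(n,m)\ge R|E|$. Taking $\gamma\ge2c$ finishes the proof. ∎

We now choose the parameters. By (3), we may assume that $\mu$ is large in (a), and that $n$ and $m$ are large in terms of $\varepsilon$ in (b) and (c).

**Proof of 3(a).** Take $H=2^d$ and $\Delta=0$. Squared distances in $V$ take at most $dH^2$ values. Let $Z$ consist of the difference vectors whose squared norm is the most frequent of these values. Then
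$$|V|=2^{d^2},\qquad |Z|\le2^{d^2+d},\qquad |E|\ge|V|^2/(dH^2).$$
Since $2^n/n\ge\mu/\log\mu$, condition (4) holds for $d=\lfloor\sqrt{\log\mu}\rfloor-C'$, where $C'$ is a sufficiently large constant. Lemma 8 gives
$$\log\mathrm{Tests}(n,m)\ge\frac{m2^{d^2}}{\gamma d4^d}\ge m\mu\,2^{-O(\sqrt{\log\mu})}.$$

**Proof of 3(b).** Put
$$g=\lceil\log(2n)\rceil,\quad h=\lceil2g/\varepsilon\rceil,\quad d=\lceil n/h\rceil,\quad H=2^{g+h},\quad\Delta=0.$$
Then $dH=n^{O(1/\varepsilon)}$. Since $m\ge2^{(1+\varepsilon)n}$, we also have
$$\gamma|V|\le\gamma2^{(1+\varepsilon/2)(n+h)}\le m.$$
At least $2^n/(dH^2)$ vectors in $\{0,\dots,2^h-1\}^d$ have the same norm. Let $Z$ consist of $\lfloor2^n/(n(dH)^\gamma)\rfloor$ of them, so that (4) holds.

Each $a\in Z$ contributes at least $(1-2^{-g})^d|V|\ge|V|/2$ edges. Hence
$$\log\mathrm{Tests}(n,m)\ge\frac{m|Z|}{2\gamma}\ge\frac{m2^n}{n^{O(1/\varepsilon)}}.$$

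**Proof of 3(c).** Let $H=2^{\lceil2/\varepsilon\rceil}$, and let $d$ be maximal with $\gamma H^d\le m$. For independent uniform $u,v\in V$, the variance of $\|u-v\|^2$ is at most $dH^4/4$.

Let $Z$ consist of the difference vectors whose squared norm is within $H^2\sqrt d$ of the mean. Chebyshev's inequality gives $|E|\ge\frac34|V|^2$. We may take $\Delta=\lceil2H^2\sqrt d\rceil$. For fixed $\varepsilon$,
$$|Z|\le(2H)^d\le m^{1+\varepsilon/2},\qquad(dH)^\gamma(2d+1)^{2\Delta}=m^{o(1)}.$$
Since $2^n/n\ge m^{1+\varepsilon-o(1)}$, condition (4) holds. As $|V|>m/(\gamma H)$, Lemma 8 gives $\log\mathrm{Tests}(n,m)=\Omega_\varepsilon(m^2)$. This completes the proof of Theorem 3. ∎

## 8. Deterministic specifications

Call an AIA *deterministic* if its initial configuration and all its transition values are single states, $\top$ or $\bot$. This is the usual kind of partial specification, without alternation.

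**Corollary 9.** For deterministic specifications with at most $N\ge2$ states, Theorems 2 and 3 hold with $N$ in place of $2^n$ and $\log N$ in place of $n$.

*Proof.* For the upper bounds, let $\mathcal B$ have the states of the specification and a final state $\bot$. It starts at $e^0$, and has no initial state if $e^0=\top$. Include $q\xrightarrow{\ell}T(q,\ell)$ whenever $T(q,\ell)\ne\top$, and $q\xrightarrow{\bar a}\bot$ whenever $T(q,a)\ne\top$. This automaton satisfies (B1) and (B2), which are all that Section 3 uses.

For the lower bounds, omit the reversals in Lemma 7. The specification now simulates a DFA for $K$ on the encoded inputs, ignoring the end marker. The output $x$ leads to $\bot$ from accepting states and to $\top$ from the others. This multiplies the number of DFA states by a constant.

Section 7 already supplies a DFA of the required size. In Section 6, take $\Sigma_0$ to be a singleton, and let $K$ require every block to have length at least $b$. This needs $b+2$ DFA states, so we can choose $b=\Theta(\min(N,\log m))$. The automata $\mathcal A_\theta$ there are deterministic, and the rest of the proof is unchanged. ∎

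For example, take a deterministic specification with $N=m$ states. The general bounds recalled in Section 1 place the worst-case number of tests between $2^{\Omega(m)}$ and $2^{O(m^2)}$. By Corollary 9, it is $2^{\Theta(m\log m)}$ for deterministic implementations. For nondeterministic implementations, its logarithm is at least $m^2/2^{O(\sqrt{\log m})}$ and is $o(m^2)$.
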